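\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}\newcommand{\Ad}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Shaf}{Shaf}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\art}{art}
\DeclareMathOperator{\Fr}{Fr}\DeclareMathOperator{\Gal}{Gal}

\title[Shafarevich finiteness in every deformation type]{The Shafarevich conjecture in every deformation type of hyper-K\"ahler varieties}
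\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the unpolarized Shafarevich conjecture, its cohomological form, and the finiteness of CM members of bounded degree in every deformation type of hyper-K\"ahler varieties. Fu, Li, Takamatsu and Zou obtained these statements for $b_2\ge5$, and up to birational equivalence for $b_2=4$. For $b_2=3$, where their Kuga--Satake method does not apply, we prove more. Over a number field of degree $e$, the Beauville--Bogomolov square of the primitive polarization is at most $C_\varepsilon\Delta e^{2+\varepsilon}$, whatever the places of bad reduction. Here $\Delta$ is the discriminant of the second cohomology and $C_\varepsilon$ depends only on $\varepsilon$. This settles their conjecture on Picard lattices for $b_2=3$. We do not bound the number of deformation types.
\end{abstract}
\maketitle

\section{Introduction}

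\subsection{Background}
Let $K$ be a number field and $S$ a finite set of places. Faltings \cite{Fa} and Zarhin showed that only finitely many abelian varieties over $K$ of a given dimension have good reduction outside $S$. Through the Kuga--Satake construction, Andr\'e \cite{An} obtained the analogous result for hyper-K\"ahler varieties with $b_2>3$ and a very ample polarization of bounded degree. She \cite{She} removed the polarization for K3 surfaces. Fu, Li, Takamatsu and Zou then made the following conjecture.

\begin{conjecture}[{\cite[Conjecture 1.3]{FLTZ}}]\label{conj}
In each dimension, the hyper-K\"ahler varieties over $K$ with good reduction outside $S$ form finitely many isomorphism classes.
\end{conjecture}

They proved finiteness within each deformation type with $b_2\ge5$. The recent proofs of the SYZ conjecture \cite{EM,OAI}, combined with \cite{EFGMS}, show that each dimension has only finitely many such types. So Conjecture \ref{conj} holds for $b_2\geq5$.

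For $b_2\in\{3,4\}$ two questions are left: whether there are finitely many deformation types, and whether finiteness holds within one type. This paper answers the second.

\subsection{Finiteness in a deformation type}
Let $R$ be a normal domain of characteristic zero, finitely generated over $\ZZ$, with fraction field $F$. For a deformation type $M$, let $\Shaf^{\rm ess}_M(F,R)$ be the set of $F$-isomorphism classes of hyper-K\"ahler varieties of type $M$ with essentially good reduction at all height one primes of $R$. This condition, recalled in Section \ref{sec:gen}, is weaker than good reduction.

\begin{theorem}[Unpolarized Shafarevich conjecture]\label{main}
The set $\Shaf^{\rm ess}_M(F,R)$ is finite for every deformation type $M$.
\end{theorem}

Next fix a prime $\ell\in R^\times$ and a set $I$ of cohomological degrees containing $2$. Put $H^I_\ell(X)=\bigoplus_{i\in I}H^i(X_{\bar F},\QQ_\ell)$. Let $\Shaf^{I,\ell}_M(F,R)$ be the set of $F$-isomorphism classes of type $M$ for which $H^I_\ell(X)$ is unramified at all height one primes of $R$.

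\begin{theorem}[Cohomological Shafarevich conjecture]\label{cohom}
For every $M$, the set $\Shaf^{I,\ell}_M(F,R)$ meets finitely many $\bar F$-isomorphism classes. It has only finitely many members $X$ such that $\Aut(X_{\bar F})$ acts faithfully on $H^I_\ell(X)$.
\end{theorem}

The faithfulness hypothesis cannot be omitted \cite[\S8.1]{FLTZ}.

\subsection{Uniform finiteness for maximal Picard number}
The link between a hyper-K\"ahler variety and its Kuga--Satake variety is established in \cite{An} by a monodromy argument. A polarized variety with $b_2=3$ is rigid, so that argument is unavailable. Such a variety does have the largest possible Picard number $b_2-2$, and we use this instead. Let $\Delta$ denote the absolute discriminant of the Beauville--Bogomolov lattice.

\begin{theorem}\label{uniform}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$, depending on nothing else, with the following property. Let $X$ be a hyper-K\"ahler variety over a number field $K\subset\CC$ of degree $e$, with geometric Picard number $b_2(X)-2$.
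\begin{enumerate}
\item If $G_K$ acts trivially on $\Pic(X_{\bar K})$, then
$|\disc\Pic(X_{\bar K})|\le C_\varepsilon\,\Delta\,e^{2+\varepsilon}$.
\item In all cases,
$|\Br(X_{\bar K})^{G_K}|\le C_\varepsilon\,|H^3(X_\CC,\ZZ)_{\rm tors}|\,e^{2+\varepsilon}$.
\end{enumerate}
All the hypotheses hold automatically when $b_2(X)=3$.
\end{theorem}

The constant is ineffective, because it comes from Siegel's theorem. For $b_2=3$ we obtain finiteness with no condition on reduction.

\begin{corollary}\label{three}
Let $M$ be a deformation type with $b_2=3$, and let $e\ge1$. The varieties of type $M$ over number fields of degree at most $e$ form finitely many geometric isomorphism classes. The order of $\Br(X)/\Br_0(X)$ is bounded among them, where $\Br_0(X)$ is the image of the Brauer group of the ground field.
\end{corollary}

In particular, the conjecture on geometric Picard lattices \cite[Conjecture 1.8]{FLTZ} holds for $b_2=3$. We also complete \cite[Theorem 1.10]{FLTZ}, which extends a theorem of Orr and Skorobogatov on K3 surfaces \cite{OS}.

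\begin{theorem}\label{cm}
For every $M$ and $e$, the varieties of CM type and of deformation type $M$ over number fields of degree at most $e$ form finitely many geometric isomorphism classes.
\end{theorem}

\subsection{Scope and earlier work}
These results fall short of Conjecture \ref{conj}. They reduce it to bounding the number of deformation types with $b_2\le4$, which we do not do. No smooth example with $b_2\le4$ is known.

For K3 surfaces of Picard number $20$, finiteness over fields of bounded degree is due to Shafarevich \cite{Sha}. The observation that an orthogonal compatible system of rank two has complex multiplication goes back to Livn\'e \cite{Li}. Sch\"utt \cite{Sch} and Valloni \cite{Va} used class groups to constrain Picard lattices and Brauer groups of CM K3 surfaces. Sections \ref{sec:hecke} and \ref{sec:unif} adapt these ideas so that they need no Torelli theorem and no abelian variety.

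The Mumford--Tate conjecture for hyper-K\"ahler varieties has been proved by Tang--Zou and Ito--Zou \cite{TZ,IZ}. It describes the Zariski closure of the Galois image. We need integral information that is uniform in $X$, and we obtain it directly. The case $b_2=4$ rests on Oguiso's description of cones in Picard number two \cite{Og} and on the SYZ theorem.

\medskip\noindent\textbf{Structure of the paper.}
Section \ref{sec:gen} fixes notation and lists what we use from \cite{FLTZ}. Section \ref{sec:hecke} determines the Galois action on a transcendental lattice of rank two. Section \ref{sec:unif} deduces Theorem \ref{uniform} and Corollary \ref{three}. Section \ref{sec:cone} treats birational models in Picard number two. Theorems \ref{main} and \ref{cm} are proved in Section \ref{sec:main}, and Theorem \ref{cohom} in Section \ref{sec:cohom}.

\section{Generalities on hyper-K\"ahler varieties}\label{sec:gen}

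\subsection{Lattices and Galois actions}
All ground fields $k$ have an algebraic closure that embeds in $\CC$, and $G_k=\Gal(\bar k/k)$. A \emph{hyper-K\"ahler variety} over $k$ is a smooth projective variety $X$ such that $X_\CC$ is an irreducible holomorphic symplectic manifold. It has type $M$ if $X_\CC$ does for some embedding of $k$. A \emph{polarization} is a $G_k$-invariant ample class.

Let $\dim X=2n$. The lattice $\Lambda=H^2(X_\CC,\ZZ(1))$ carries the Beauville--Bogomolov form $q$. It is an integral symmetric bilinear form of signature $(3,b_2-3)$, and $\int\alpha^{2n}=c\,q(\alpha)^n$ for a rational number $c>0$. The numbers $c$ and $\Delta=[\Lambda^\vee:\Lambda]$ are deformation invariants and do not depend on the embedding \cite[\S2.1]{FLTZ}.

The action of $G_k$ on $\Lambda\otimes\ZZ_\ell$ preserves $q$. Indeed, each $g\in G_k$ preserves the polynomial $q^n$, so it multiplies $q$ by a scalar. That scalar is $1$ because $g$ fixes a polarization.

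Let $N=\Pic(X_{\bar k})\subset\Lambda$ and $T=N^\perp$. Let $N'$ and $T'$ be the orthogonal projections of $\Lambda$ to $N_\QQ$ and $T_\QQ$. Then
\[
N'/N\simeq\Lambda/(N\oplus T)\simeq T'/T .
\]
Since $N$ is primitive, $\Lambda^\vee\to N^\vee$ is onto, so $N^\vee/N'$ is a quotient of $\Lambda^\vee/\Lambda$. Hence
\begin{equation}\label{disc}
|\disc N|=[N^\vee:N']\,[N':N]\le\Delta\,[T':T].
\end{equation}
We always have $1\le\operatorname{rk}N\le b_2-2$. If $b_2=3$, then $N=\ZZ h$ for a unique ample class $h$, which is fixed by $G_k$.

\subsection{Known finiteness results}
A hyper-K\"ahler variety $X/F$ has \emph{essentially good reduction} at a height one prime $\mathfrak p\subset R$ if the following holds over some finite \'etale extension of $\widehat R_{\mathfrak p}$: there is a smooth proper algebraic space whose generic fibre is a hyper-K\"ahler variety birational to the base change of $X$.

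\begin{theorem}[Fu--Li--Takamatsu--Zou]\label{known}
If $b_2(M)\ge5$, then Theorems \ref{main}, \ref{cohom} and \ref{cm} hold. If $b_2(M)=4$, then:
\begin{enumerate}
\item $\Shaf^{\rm ess}_M(F,R)$ meets finitely many $F$-birational classes;
\item $\Shaf^{I,\ell}_M(F,R)$ meets finitely many $\bar F$-birational classes;
\item the varieties in Theorem \ref{cm} form finitely many geometric birational classes.
\end{enumerate}
\end{theorem}

This is contained in \cite[Theorems 1.4, 1.7, 1.10 and 8.3]{FLTZ}. The next two statements have no hypothesis on $b_2$.

\begin{proposition}[{\cite[Propositions 4.1 and 6.3]{FLTZ}}]\label{tools}\leavevmode
\begin{enumerate}
\item Polarized hyper-K\"ahler varieties of given dimension and degree form a Deligne--Mumford stack of finite type over $\QQ$.
\item Let $X/F$ have essentially good reduction at all height one primes of $R$, and let $L$ be an ample line bundle on $X$. Then only finitely many $F$-forms of $(X,L)$ have the same reduction property.
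\end{enumerate}
\end{proposition}

By the local Torelli theorem, the stack in (1) has dimension $b_2(X)-3$ at $X$. Its points with $b_2=3$ are therefore isolated. This gives the following.

\begin{lemma}\label{rigid}
Over an algebraically closed field of characteristic zero, there are finitely many polarized hyper-K\"ahler varieties with $b_2=3$, given dimension and bounded degree. \qed
\end{lemma}

\section{The Galois action on the transcendental lattice}\label{sec:hecke}

In this section $X$ is defined over a number field $K\subset\CC$ and $\operatorname{rk}N=b_2-2$. Then $T$ is positive definite of rank two. The even Clifford algebra of $T_\QQ$ is an imaginary quadratic field $E$, and $T_\QQ$ is a line over $E$. The group $\mathrm{SO}(T_\QQ)$ is the torus $U$ of elements of norm one in $E$. Let $\rho_\ell$ be the representation of $G_K$ on $T\otimes\ZZ_\ell$.

Let $v$ be a place of good reduction, with $v\nmid\ell$. The group $G_K$ acts on $N$ through a finite quotient. So by Deligne \cite{De}, the characteristic polynomial $P_v$ of $\rho_\ell(\Fr_v)$ lies in $\QQ[x]$, is independent of $\ell$, and has roots of absolute value one. In particular the character $\det\rho_\ell\colon G_K\to\{\pm1\}$ is independent of $\ell$. After an extension of degree at most four, we may thus assume
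\begin{equation}\label{assume}
E\subset K\qquad\text{and}\qquad\rho_\ell(G_K)\subset U(\QQ_\ell)\ \text{ for all }\ell .
\end{equation}
We assume \eqref{assume} throughout this section. Let $\art$ be the Artin map, normalized to send a uniformizer $\varpi_v$ to $\Fr_v$. For an id\`ele $s\in\Ad_K^\times$ put
\[
r(s)=\Nm_{K/E}(s)\big/\overline{\Nm_{K/E}(s)} .
\]

\subsection{A Hecke character}

\begin{proposition}\label{hecke}
There are a homomorphism $\psi\colon\Ad_K^\times\to U(\QQ)$ and signs $\eta_\ell\in\{\pm1\}$ such that, for all $s\in\Ad_K^\times$ and all primes $\ell$,
\[
\rho_\ell(\art s)^{\eta_\ell}=\psi(s)\,r(s)_\ell^{-1}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the roots of $P_v$ lie in $U(\QQ)$.}
If $\ell$ splits in $E$ and $v\nmid\ell$, then $U$ is split over $\QQ_\ell$, so $P_v$ splits over $\QQ_\ell$. Thus almost every prime that splits in $E$ splits in the splitting field of $P_v$. By Chebotarev's theorem that field is contained in $E$. The roots have absolute value one, hence norm one.

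\emph{Step 2: construction of $\psi$.}
Fix a prime $p$ split in $E$ and an embedding $\lambda\colon E\to\QQ_p$. Put $\chi=\lambda\circ\rho_p$, so that $T\otimes\QQ_p\simeq\chi\oplus\chi^{-1}$. At each $v\mid p$, the representation $\Lambda\otimes\QQ_p$ is Hodge--Tate, with weights $-1,0,1$ of multiplicities $1,b_2-2,1$ \cite{Fa2}. The weight zero is exhausted by $N$. So $\chi$ is Hodge--Tate of weight $\pm1$ at $v$.

By Tate's theorem \cite[Chapter III, Appendix]{Se}, on an open subgroup of the inertia group at $v$ the character $\chi$ equals the cyclotomic character or its inverse. So there are signs $n_v$ with $\chi(\art u)=\Nm_{K_v/\QQ_p}(u)^{-n_v}$ for $u\in K_v^\times$ near $1$. Define
\[
\psi_0\colon\Ad_K^\times\to\QQ_p^\times,\qquad
\psi_0(s)=\chi(\art s)\prod_{v\mid p}\Nm_{K_v/\QQ_p}(s_v)^{n_v}.
\]
Let $\Sigma$ consist of the places above $p$ and the places of bad reduction. The character $\psi_0$ is trivial at the infinite places, which are complex, and on $\cO_v^\times$ for $v\notin\Sigma$. It is trivial near $1$ at each $v\in\Sigma$. For $v\mid p$ this holds by construction. For $v\nmid p$ it holds because every continuous homomorphism $\cO_v^\times\to\QQ_p^\times$ has finite image. Hence $\ker\psi_0$ is open.

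\emph{Step 3: the restriction of $\psi_0$ to $K^\times$.}
For $a\in K^\times$ we have $\psi_0(a)=\prod_\tau\tau(a)^{n_\tau}$, where $\tau$ runs over the embeddings $K\to\bar\QQ\subset\bar\QQ_p$ and $n_\tau=\pm1$. If $a$ is close to $1$ at all places of $\Sigma$, then Step 1 also gives
\[
\psi_0(a)=\prod_{v\notin\Sigma}\chi(\Fr_v)^{v(a)}\in\lambda(U(\QQ)).
\]
Such elements $a$ are Zariski dense in $\operatorname{Res}_{K/\QQ}\mathbb G_m$. So the algebraic character $\prod\tau^{n_\tau}$ is invariant under $\Gal(\bar\QQ/\lambda E)$, and $n_\tau$ depends only on $\tau|_E$. The values above have norm one, so the two resulting exponents are opposite. Thus $\psi_0=(\lambda\circ r)^{\pm1}$ on $K^\times$. Replacing $\chi$ by $\chi^{-1}$ if necessary, we take the sign to be $+$.

By weak approximation, $\Ad_K^\times$ is generated by $K^\times$, by $\ker\psi_0$, and by the $\varpi_v$ with $v\notin\Sigma$. All of these map into $\lambda(U(\QQ))$. So $\psi_0=\lambda\circ\psi$ for a homomorphism $\psi\colon\Ad_K^\times\to U(\QQ)$ with open kernel, and $\psi=r$ on $K^\times$.

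\emph{Step 4: the other primes.}
For any $\ell$, the map $s\mapsto\psi(s)r(s)_\ell^{-1}$ is continuous and trivial on $K^\times$. Its target is totally disconnected, so it defines a character $\rho'_\ell\colon G_K\to U(\QQ_\ell)$. For almost all $v$, the element $\rho'_\ell(\Fr_v)=\psi(\varpi_v)$ is a root of $P_v$, and so has the same trace as $\rho_\ell(\Fr_v)$.

Choose a $\QQ_\ell$-algebra map $\iota\colon E\otimes\QQ_\ell\to\bar\QQ_\ell$. It is injective on $U(\QQ_\ell)$. By Chebotarev's theorem,
\[
\iota\rho_\ell+(\iota\rho_\ell)^{-1}=\iota\rho'_\ell+(\iota\rho'_\ell)^{-1}.
\]
Linear independence of characters gives $\rho'_\ell=\rho_\ell^{\pm1}$.
\end{proof}

The formula holds on all id\`eles, including those supported at bad places. This is why the bounds below do not involve the reduction of $X$. We will not need to determine the signs $\eta_\ell$.

\subsection{A class number inequality}
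Let $d_E$ be the discriminant of $E$ and $\omega$ the number of its prime factors. Let $\cO_f$ be the order of conductor $f$ in $E$.

\begin{proposition}\label{class}
Let $D\ge1$ be an integer that divides $\det(\rho_\ell(g)-1)$ in $\ZZ_\ell$ for all $\ell$ and all $g\in G_K$. Let $f$ be the least positive integer with $D\mid f^2d_E$. Then
\[
|\Pic(\cO_f)|\le2^{\omega}\,[K:E].
\]
\end{proposition}

\begin{proof}
Let $s\in\Ad_K^\times$. By Hilbert's Theorem 90, $\psi(s)=a/\bar a$ for some $a\in E^\times$, unique up to $\QQ^\times$. Let $y$ be the finite part of $\Nm_{K/E}(s)/a$. Proposition \ref{hecke} gives
\[
y_\ell/\bar y_\ell=\rho_\ell(\art s)^{-\eta_\ell}.
\]
The right side is a unit of $\cO_E\otimes\ZZ_\ell$, because $\rho_\ell$ has compact image. For $u\in U(\QQ_\ell)$ we have $\det(u-1)=\Nm(u-1)=\Nm(u^{-1}-1)$. Hence
\begin{equation}\label{cong}
y/\bar y\in\widehat\cO_E^\times\qquad\text{and}\qquad D\mid\Nm(y/\bar y-1)\ \text{ in }\widehat\ZZ .
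\end{equation}

By the first condition, the fractional ideal of $y$ is stable under conjugation. Such ideals, modulo those generated by rational numbers, form a group of order $2^\omega$, generated by the ramified primes. Sending $s$ to the class of the ideal of $y$ is a homomorphism to this group. Let $B\subset\Ad_K^\times$ be its kernel.

For $s\in B$, we rescale $a$ so that $y\in\widehat\cO_E^\times$. Write $\cO_E=\ZZ[\theta]$ and $y=y_0+y_1\theta$ with $y_0,y_1\in\widehat\ZZ$. Then
\[
\Nm(y/\bar y-1)=\Nm(y-\bar y)/\Nm(y)=y_1^2\,|d_E|/\Nm(y).
\]
So \eqref{cong} gives $D\mid y_1^2d_E$. Comparing valuations, we get $f\mid y_1$, that is, $y\in\widehat\cO_f^\times$. Therefore $B$ lies in the kernel of the norm map
\[
\Ad_K^\times\longrightarrow E^\times\backslash\Ad_{E,\rm fin}^\times/\widehat\cO_f^\times=\Pic(\cO_f).
\]
The image of this map thus has order at most $2^\omega$. By class field theory it has index at most $[K:E]$.
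\end{proof}

\begin{corollary}\label{siegel}
In Proposition \ref{class} we have $D\le C'_\varepsilon[K:\QQ]^{2+\varepsilon}$, where $C'_\varepsilon$ depends only on $\varepsilon>0$.
\end{corollary}

\begin{proof}
Put $\mathfrak d=f^2|d_E|$, so that $D\le\mathfrak d$. For every $\delta>0$, Siegel's theorem and the class number formula for orders give $|\Pic(\cO_f)|\gg_\delta\mathfrak d^{1/2-\delta}$. We also have $2^\omega\ll_\delta\mathfrak d^{\delta}$. Hence $\mathfrak d^{1/2-2\delta}\ll_\delta[K:\QQ]$.
\end{proof}

\section{Uniform finiteness for maximal Picard number}\label{sec:unif}

\begin{proof}[Proof of Theorem \ref{uniform}]
Choose $K'/K$ of degree at most four satisfying \eqref{assume}, and put $C_\varepsilon=4^{2+\varepsilon}C'_\varepsilon$. Suppose that $T_1\subset T_2$ are lattices in $T_\QQ$ such that
\begin{equation}\label{trivial}
(g-1)(T_2\otimes\ZZ_\ell)\subset T_1\otimes\ZZ_\ell\qquad\text{for all }\ell\text{ and all }g\in G_{K'} .
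\end{equation}
Then $[T_2:T_1]$ divides each $\det(\rho_\ell(g)-1)$. Corollary \ref{siegel} gives $[T_2:T_1]\le C_\varepsilon e^{2+\varepsilon}$.

(1) Let $x\in\Lambda\otimes\ZZ_\ell$ have projection $x_T\in T'\otimes\ZZ_\ell$. Since $g$ fixes $N$, we have $gx_T-x_T=gx-x$. This vector is integral and orthogonal to $N$, so it lies in $T\otimes\ZZ_\ell$. Thus \eqref{trivial} holds for $T\subset T'$, and \eqref{disc} gives the claim.

(2) We have $\Lambda/N\simeq T'$. The Kummer sequence therefore yields a Galois-equivariant exact sequence
\[
0\to T'\otimes\QQ/\ZZ\to\Br(X_{\bar K})\to\bigoplus_\ell H^3(X_{\bar K},\ZZ_\ell(1))_{\rm tors}\to0 .
\]
A finite subgroup of $(T'\otimes\QQ/\ZZ)^{G_K}$ has the form $T''/T'$, and \eqref{trivial} holds for $T'\subset T''$. So its order is at most $C_\varepsilon e^{2+\varepsilon}$. The torsion group $(T'\otimes\QQ/\ZZ)^{G_K}$ is the directed union of its finite subgroups, so it obeys the same bound.
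\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
Here $N=\ZZ h$ and $\disc N=q(h)$. By Theorem \ref{uniform}(1),
\begin{equation}\label{degree}
h^{2n}=c\,q(h)^n\le c\,(C_\varepsilon\Delta e^{2+\varepsilon})^n .
\end{equation}
The numbers $n$, $c$ and $\Delta$ depend only on $M$, so Lemma \ref{rigid} gives the first claim. Since $H^1(G_K,N)=0$, the Hochschild--Serre spectral sequence embeds $\Br(X)/\Br_0(X)$ in $\Br(X_{\bar K})^{G_K}$. The second claim now follows from Theorem \ref{uniform}(2).
\end{proof}

\begin{corollary}\label{fg}
Let $b_2(M)=3$ and let $F$ be finitely generated over $\QQ$. The varieties of type $M$ over $F$ form finitely many $\bar F$-isomorphism classes.
\end{corollary}

\begin{proof}
Let $V$ be an integral affine $\QQ$-variety with function field $F$. By Noether normalization there is an $e$ such that the closed points of degree at most $e$ are dense in $V$.

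Given $X/F$ of type $M$, spread $(X,h)$ out to a polarized family of hyper-K\"ahler varieties over a dense open subset of $V$. Take its fibre at one of these closed points. Specialization is an isomorphism on integral \'etale cohomology. So it preserves $b_2$, $c$, $\Delta$, the degree $h^{2n}$ and the primitivity of $h$. Thus \eqref{degree} holds for $X$, and Lemma \ref{rigid} applies.
\end{proof}

\section{Birational models in Picard number two}\label{sec:cone}

Let $X$ be a hyper-K\"ahler variety over $k$ with $\operatorname{rk}N=2$. A \emph{chamber} is a cone $\varphi^*\mathrm{Amp}(Y)\subset N_{\mathbb R}$, where $\varphi\colon X_{\bar k}\dashrightarrow Y$ is a birational map to a hyper-K\"ahler variety. If two such maps have overlapping chambers, they differ by an isomorphism. Neither the chambers nor the groups $\Aut$ and $\Bir$ change on passing from $\bar k$ to $\CC$. We use the following results.

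\begin{enumerate}
\item[(a)] Either both boundary rays of the closed movable cone are rational, or $\Bir(X_{\bar k})$ is infinite. The same holds for the nef cone and $\Aut(X_{\bar k})$ \cite[Theorem 1.5]{Og}.
\item[(b)] A cone spanned by finitely many rational classes of the open positive cone meets finitely many chambers. This is finiteness of models \cite[Corollary 1.1.5]{BCHM}, since these classes are big and $K_X=0$.
\item[(c)] For an effective divisor $Z$ in the closed movable cone, the $Z$-minimal model program consists of flops and ends with a hyper-K\"ahler variety on which $Z$ is nef \cite{MZ}.
\item[(d)] A nef line bundle on a compact hyper-K\"ahler manifold is semiample \cite[Theorem 1.1]{EM}; see also \cite{OAI}.
\end{enumerate}

Statement (d) is taken from recent preprints. It is used only in the next lemma, and plays no role when $b_2=3$.

\begin{lemma}\label{iso}
A rational isotropic boundary ray of the closed movable cone is a boundary ray of a chamber.
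\end{lemma}

\begin{proof}
Let $L$ be the primitive generator of the ray. A very general small deformation $(X_t,L_t)$ of $(X_\CC,L)$ has Picard group $\ZZ L_t$. It has no classes of negative square, so its K\"ahler cone is the positive cone and $L_t$ is nef. By (d), some power of $L_t$ has a nonzero section.

For each $m\geq1$, the locus where $h^0(mL_t)>0$ is a closed analytic set. By Baire's theorem, one of these loci is the whole deformation space. Hence some multiple of $L$ is effective, and (c) applies.
\end{proof}

\begin{proposition}\label{models}
Let $X$ be a hyper-K\"ahler variety over $k$ with $\operatorname{rk}N\le2$.
\begin{enumerate}
\item The hyper-K\"ahler varieties $k$-birational to $X$ form finitely many $k$-isomorphism classes.
\item The ample classes in $N$ of a given square form finitely many orbits under $\Aut(X_{\bar k})$.
\end{enumerate}
\end{proposition}

\begin{proof}
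Both claims are clear in rank one, so let $\operatorname{rk}N=2$. The kernel $A$ of $\Bir(X_{\bar k})\to\mathrm O(N)$ fixes an ample class and is therefore finite. The rays of the open positive cone form a hyperbolic line. An infinite subgroup of $\Bir(X_{\bar k})$ thus contains an element $g$ acting on this line by a nontrivial translation. For any ample $x\in N$, the rational cone spanned by $x$ and $g^*x$ is then a fundamental domain for $\langle g\rangle$.

(1) Suppose that two $k$-birational maps $X\dashrightarrow Y$ and $X\dashrightarrow Y'$ have the same chamber. Then the induced map $Y\dashrightarrow Y'$ is an isomorphism over $\bar k$, hence over $k$. So it suffices to show that the chambers of $k$-birational maps form finitely many orbits under the group of $k$-birational self-maps.

If $G_k$ acts nontrivially on $N$, there is only one invariant positive ray. Each of the chambers in question contains it, so there is only one. We may therefore assume that $G_k$ acts trivially on $N$.

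Suppose that both boundary rays of the movable cone are rational. By Lemma \ref{iso}, each isotropic one bounds a chamber. Outside these chambers and their isotropic rays, the movable cone is contained in a cone as in (b). So there are finitely many chambers in all.

Otherwise (a) provides a translation $g\in\Bir(X_{\bar k})$. Replacing $g$ by a power, we may assume that it commutes with $A$. For $\sigma\in G_k$, the maps ${}^\sigma g$ and $g$ act in the same way on $N$. So ${}^\sigma g=a_\sigma g$ with $a_\sigma\in A$. It follows that $g^{|A|}$ is fixed by $G_k$, and is thus defined over $k$. By (b), it has finitely many orbits on chambers.

(2) By (a), there is a rational cone inside the closed positive cone whose translates under $\Aut(X_{\bar k})$ cover the ample cone. Let $u,w\in N$ span it, so that $q(u,w)>0$. A point of $N$ in its interior has the form $x=\alpha u+\beta w$, where $\alpha,\beta>0$ have bounded denominators. Since $q(x)\ge2\alpha\beta\,q(u,w)$, only finitely many such points have a given square. Each boundary ray contains at most one point of a given positive square.
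\end{proof}

\section{Finiteness of Shafarevich sets and of CM varieties}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}]
For $b_2\ge5$ this is Theorem \ref{known}. For $b_2=4$ we have $\operatorname{rk}N\le2$, and we combine Theorem \ref{known}(1) with Proposition \ref{models}(1).

Let $b_2=3$. By Corollary \ref{fg}, it suffices to consider the members $Y\in\Shaf^{\rm ess}_M(F,R)$ that are geometrically isomorphic to a fixed member $X$. Choose $m\ge1$ such that $mh_X$ is the class of a line bundle on $X$. Every isomorphism $X_{\bar F}\simeq Y_{\bar F}$ matches the ample generators of the Picard groups. So $(Y,mh_Y)$ is an $F$-form of $(X,mh_X)$, and Proposition \ref{tools}(2) leaves finitely many possibilities for $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cm}]
For $b_2\ge5$ this is Theorem \ref{known}. For $b_2=4$, combine Theorem \ref{known}(3) with Proposition \ref{models}(1) over $\bar\QQ$. For $b_2=3$, apply Corollary \ref{three}.
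\end{proof}

\section{The cohomological Shafarevich conjecture}\label{sec:cohom}

\begin{lemma}\label{forms}
Let $X/F$ be a hyper-K\"ahler variety with $\operatorname{rk}N\le2$, such that $\Aut(X_{\bar F})$ acts faithfully on $H^I_\ell(X)$. Then only finitely many $F$-forms $Y$ of $X$ have $H^I_\ell(Y)$ unramified at all height one primes of $R$.
\end{lemma}

\begin{proof}
We first show that every form $Y$ has a polarization of bounded square. This is clear if $G_F$ acts trivially on $\Pic(Y_{\bar F})\simeq N$. Otherwise the rank is two. Since $G_F$ fixes an ample class, it then acts through a reflection $\sigma$. Let $x$ and $w$ be primitive eigenvectors for $+1$ and $-1$, with $x$ ample. The group $N/(\ZZ x\oplus\ZZ w)$ is cyclic. It is killed by $2$, because $2z=(z+\sigma z)+(z-\sigma z)$. Hence
\[
q(x)\le|q(x)q(w)|\le4\,|\disc N| .
\]

By Proposition \ref{models}(2), the resulting polarized varieties form finitely many geometric isomorphism classes. Fix one of these classes, together with a member $(Y_0,x_0)$ whose cohomology is unramified. Put $G=\Aut(Y_{0,\bar F},x_0)$, a finite group. Choose a finite Galois extension $F'/F$ such that $G_{F'}$ acts trivially on $G$. Let $V'$ be a dense regular open subscheme of the normalization of $\operatorname{Spec}R$ in $F'$.

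A form $(Y,x)$ of $(Y_0,x_0)$ is given by a cocycle $\alpha\colon G_F\to G$, whose restriction to $G_{F'}$ is a homomorphism. The Galois action on $H^I_\ell(Y)$ is the action on $H^I_\ell(Y_0)$ twisted by $\alpha$. Suppose that both are unramified. Since $G$ acts faithfully, $\alpha$ is then trivial on the inertia groups at all codimension one points of $V'$. By purity of the branch locus, $\alpha|_{G_{F'}}$ factors through $\pi_1(V')$.

The Hermite--Minkowski theorem for arithmetic schemes \cite{HH} says that there are finitely many continuous homomorphisms $\pi_1(V')\to G$. Finally, $\alpha$ is determined by its restriction to $G_{F'}$ and by its values on a set of coset representatives. So there are finitely many possible cocycles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cohom}]
By Theorem \ref{known} we may assume $b_2\le4$. For $b_2=3$, the first assertion is Corollary \ref{fg}. For $b_2=4$, it follows from Theorem \ref{known}(2) and Proposition \ref{models}(1) over $\bar F$. The second assertion follows by applying Lemma \ref{forms} to each geometric isomorphism class with faithful action.
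\end{proof}

\end{document}
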